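\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{HMthm}{Theorem (Harutyunyan and Mohar)}

\title{A greedy proof that digraphs of large girth can have\\
chromatic number of order $\Delta/\log\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harutyunyan and Mohar proved that there are digraphs of arbitrarily large
girth and maximum total degree at most $\Delta$ whose chromatic number is at
least $\Delta/(15\log\Delta)$, provided $\Delta$ is large. We give a
self-contained proof of less than a page. It adds arcs greedily and rests on
one count of pairs of vertices. It uses no random digraph, no count of short
cycles and no deletion step, and it gives $\Delta/(9\log\Delta)$ for every
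$\Delta\ge2$.
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a digraph $D$ is a partition of its vertices into at
most $k$ classes, none of which contains a directed cycle. The least such $k$
is the \emph{chromatic number} $\chi(D)$. Degree, distance and girth always
refer to the underlying undirected graph. In particular, the degree of a vertex
is the total number of arcs at it. The digraphs we construct have no loops,
parallel arcs or opposite arcs. Logarithms are natural.

The main theorem of \cite{HM}, Theorem 2.1 there, is the following digraph
analogue of a theorem of Bollob\'as \cite{B} and of Kostochka and
Mazurova \cite{KM}.

\begin{HMthm}
There is an absolute constant $a>0$ such that, for all integers $g\ge1$ and
$\Delta\ge2$, some digraph $D$ has girth at least $g$, maximum degree at most
$\Delta$, and $\chi(D)\ge a\Delta/\log\Delta$. For sufficiently large $\Delta$
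one may take $a=1/15$.
\end{HMthm}

\paragraph{Known proofs.}
The proof in \cite{HM} takes a binomial random digraph and estimates three
quantities: the number of short cycles, the total excess of the degrees over
$\Delta$, and the size of a largest acyclic set. It then deletes vertices to
repair the girth and the degrees. The third estimate, which gives the bound on
$\chi$, is quoted from Spencer and Subramanian \cite{SS}.

A second route follows from recent work of Harutyunyan, McDiarmid and Puig i
Surroca \cite[Section 4]{HMP}. They show that, with high probability, a random
$n$-vertex oriented graph with all in- and out-degrees equal to $r$ has no
acyclic set of more than $(2\log r+4)n/r$ vertices. Their proof uses the
directed configuration model and a Poisson limit theorem for its short cycles.
Taking $r=\lfloor\Delta/2\rfloor$ and deleting a vertex from each short cycle
gives $a=1/4-o(1)$, the best constant we know of.

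Digraphs with large chromatic number and no short directed cycles were first
obtained by Bokal et al.\ \cite{BFJKM}, and Severino \cite{S} gave an explicit
construction. These results do not include the degree bound.

\paragraph{What is new.}
Our contribution is a direct, deterministic proof of the following statement.

\begin{theorem}\label{main}
Let $k,g,\Delta$ be positive integers with $\Delta>9k\log(11k)$. For every
sufficiently large $n$ there is an $n$-vertex digraph $D$ with girth at least
$g$, maximum degree at most $\Delta$, and $\chi(D)>k$.
\end{theorem}

\begin{corollary}\label{cor}
The theorem of Harutyunyan and Mohar holds with $a=1/9$ for every $\Delta\ge2$.
\end{corollary}

We only ever add arcs that respect the girth and degree conditions, so there is
nothing to repair. The three estimates of \cite{HM}, including the
Spencer--Subramanian theorem, are replaced by one count of pairs. The only
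tools are the Cauchy--Schwarz inequality, the inequality $1-x\le e^{-x}$, and
the fact that an acyclic digraph has a vertex order in which all arcs go
forward.

Section 2 is the whole proof. Section 3 contains two optional supplements: the
same proof with other numbers recovers $a=1/4-o(1)$, and the same construction
yields the second theorem of \cite{HM}.

\paragraph{Credit for ideas.}
Adding edges one at a time under a degree cap is a known way to obtain
undirected graphs of large girth and chromatic number. See Reiher's survey
\cite[Section 3.1]{R}; to our recollection that argument is due to R\"odl.
Cutting the order of an acyclic set into blocks is also known, and is used
in \cite{HMP}.

We combine these ideas. The undirected argument does not transfer as it stands,
because one new arc inside a color class need not spoil a coloring. One arc can
spoil a coloring whose classes are ordered, but there are at least $n!$ of
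those, too many to exhaust by removing a fixed fraction in each of $O(n)$
steps. If we remember the order only up to blocks, just $e^{O(n)}$ objects
remain, and one arc still spoils a fraction of order $1/k$ of them.

\section{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $g\ge3$. Let $V$ be a set of $n$ vertices, put
$b=\lceil n/(10k)\rceil$, and let $n$ be so large that
$b+\Delta^g\le n/(9k)$.

A \emph{pattern} is a partition of $V$ into numbered blocks
$B_1,\dots,B_{11k}$, possibly empty and each of size at most $b$, together with
one of $k$ colors for each block. Vertices take the color of their block. There
are at most $k^{11k}(11k)^n$ patterns. An ordered pair $(u,v)$ \emph{kills} a
pattern if $u$ and $v$ have the same color and $u$ lies in a later block than
$v$. A pattern \emph{survives} in a digraph on $V$ if no arc kills it.

\medskip\noindent
\textbf{Step 1: if $\chi(D)\le k$, then some pattern survives in $D$.}
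Order each color class so that its arcs go forward, and cut it into consecutive
blocks of size $b$, the last one possibly shorter. This gives at most
$n/b+k\le11k$ blocks. Number them in order, class after class, and add empty
blocks as needed. No arc kills the resulting pattern.

\medskip\noindent
\textbf{Step 2: each pattern is killed by many arcs that we may add.}
Let $D$ be a digraph on $V$ with girth at least $g$, maximum degree at most
$\Delta$, and fewer than $\Delta n/3$ arcs. Let $U$ be the set of vertices of
degree less than $\Delta$. The degrees sum to less than $2\Delta n/3$, so
$|U|>n/3$. Call $(u,v)\in U^2$ \emph{addable} if $u$ and $v$ are at distance at
least $g$ (possibly infinite). Adding such an arc preserves the conditions on
girth and degree.

Fix a pattern. By Cauchy--Schwarz, at least $|U|^2/k$ pairs $(u,v)\in U^2$ have
both entries of the same color. Discard those in which $u$ and $v$ share a
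block or are at distance less than $g$. At most
$1+\Delta+\dots+\Delta^{g-1}\le\Delta^g$ vertices are at distance less than $g$
from a given vertex, so we discard at most
\[
 |U|\,(b+\Delta^g)\le |U|\,\frac{n}{9k}\le\frac{|U|^2}{3k}
\]
pairs. At least $2|U|^2/(3k)$ pairs remain, all addable. They come in couples
$(u,v),(v,u)$, and exactly one member of each couple kills the pattern. Hence
\begin{equation}\label{key}
 \text{every pattern is killed by at least $|U|^2/(3k)$ addable pairs.}
\end{equation}

\medskip\noindent
\textbf{Step 3: add arcs greedily.}
There are at most $|U|^2$ addable pairs. By \eqref{key} and averaging, one of
them kills at least a fraction $1/(3k)$ of the patterns that survive in $D$.
Start with no arcs and add such an arc $m=\lceil\Delta n/3\rceil$ times in
succession. The resulting digraph $D$ has girth at least $g$ and maximum degree
at most $\Delta$, and the number of patterns that survive in it is at most
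\begin{equation}\label{count}
 k^{11k}(11k)^n\Bigl(1-\frac1{3k}\Bigr)^{m}
 \le k^{11k}\bigl(11k\,e^{-\Delta/(9k)}\bigr)^n .
\end{equation}
By hypothesis $11k\,e^{-\Delta/(9k)}<1$, so this tends to $0$ as $n\to\infty$.
For large $n$ no pattern survives, and $\chi(D)>k$ by Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $k=\lfloor\Delta/(9\log\Delta)\rfloor$. It suffices to achieve $\chi(D)>k$.
If $k=0$, take a single vertex. Otherwise $\Delta\ge9\log2>6$, so
$\Delta\ge9k\log6>11k$. Hence $\Delta\ge9k\log\Delta>9k\log(11k)$, and
Theorem \ref{main} applies.
\end{proof}

\section{Two supplements}

\subsection{The constant $1/4$}

The numbers in Section 2 were chosen for readability. The method also reaches
the constant that follows from \cite{HMP}.

\begin{proposition}
The theorem of Harutyunyan and Mohar holds with $a=1/4-o(1)$ as
$\Delta\to\infty$, where the $o(1)$ term does not depend on $g$.
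\end{proposition}

\begin{proof}
Fix an integer $t\ge2$ and put $\theta=1-1/t$. Repeat the proof of
Theorem \ref{main}, which is the case $t=3$, with $r$ blocks of size at most
$b$ and with $m$ steps, where
\[
 r=(t^2+2)k,\qquad
 b=\Bigl\lceil\frac{n}{(t^2+1)k}\Bigr\rceil,\qquad
 m=\Bigl\lceil\frac{\theta\Delta n}{2}\Bigr\rceil .
\]
For large $n$ we have $b+\Delta^g\le n/(t^2k)$. Step 1 holds because
$n/b+k\le r$. In Step 2 there are fewer than $\theta\Delta n/2$ arcs, so
$|U|>n/t$ and at most $|U|^2/(tk)$ pairs are discarded. Thus every pattern is
killed by at least $\theta|U|^2/(2k)$ addable pairs. After Step 3, the number
of surviving patterns is at most
\[
 k^r\bigl(r\,e^{-\theta^2\Delta/(4k)}\bigr)^n .
\]
Take $k=\lfloor\theta^2\Delta/(4\log\Delta)\rfloor$. If $\Delta$ is large in
terms of $t$, then $k\ge1$ and $r<\Delta$. The last display is then at most
$k^r(r/\Delta)^n$, which is less than $1$ for large $n$. Hence
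$\chi(D)\ge k+1>\theta^2\Delta/(4\log\Delta)$. As $t$ is arbitrary, the result
follows.
\end{proof}

\subsection{Small sets can be made $2$-colorable}

The second theorem of \cite{HM}, Theorem 3.1 there, says that for every $k$
there is an $\varepsilon>0$ such that, for all large $n$, some $n$-vertex
digraph has $\chi>k$ although every set of at most $\varepsilon n$ vertices is
$2$-colorable. Choosing our arcs at random instead of greedily proves both
theorems with one digraph, again without \cite{SS}. The extra ingredient is the
sparseness count of Erd\H{o}s \cite{E}, which is also used in \cite{HM}.

\begin{proposition}
In Theorem \ref{main} one can also require that $\chi(D[S])\le2$ for every set
$S$ of at most $\varepsilon n$ vertices, where $\varepsilon>0$ depends only on
$k$ and $\Delta$.
\end{proposition}

\begin{proof}
In each of the $m=\lceil\Delta n/3\rceil\le\Delta n$ steps, add a uniformly
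random addable pair. By \eqref{key}, whatever the earlier choices were, the new
arc kills any given pattern with probability at least $1/(3k)$. So
\eqref{count} bounds the expected number of surviving patterns, and
$\chi(D)>k$ with probability $1-o(1)$.

Also by \eqref{key}, there are at least $n^2/(27k)$ addable pairs at each step.
Whatever the earlier choices were, the new arc therefore lies inside a given
set of $s$ vertices with probability at most $27ks^2/n^2$. The probability that
some set of $s$ vertices spans at least $2s$ arcs is thus at most
\[
 \binom ns\binom m{2s}\Bigl(\frac{27ks^2}{n^2}\Bigr)^{2s}
 \le\Bigl(\frac{en}{s}\Bigr)^s
    \Bigl(\frac{e\Delta n}{2s}\cdot\frac{27ks^2}{n^2}\Bigr)^{2s}
 =\Bigl(\frac{Cs}{n}\Bigr)^s,
\]
where $C=e^3(27k\Delta/2)^2$. Put $\varepsilon=1/(3C)$. The sum of these bounds
over $1\le s\le\varepsilon n$ is at most $\sum_{s\ge1}3^{-s}=1/2$. For large
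$n$ there is therefore an outcome in which $\chi(D)>k$ and every nonempty set
$S$ with $|S|\le\varepsilon n$ spans fewer than $2|S|$ arcs.

Each such $S$ contains a vertex $v$ with at most one out-neighbor in $S$. By
induction on $|S|$, color $S\setminus\{v\}$ with two colors. Give $v$ a color
different from that of its out-neighbor, if it has one. No monochromatic
directed cycle passes through $v$, so $\chi(D[S])\le2$.
\end{proof}

With $\Delta=\lfloor9k\log(11k)\rfloor+1$, the number $\varepsilon$ depends
only on $k$, and we obtain \cite[Theorem 3.1]{HM}.

\end{document}
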